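\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\operatorname{\mathbb{E}}}
\newcommand\Prob{\mathbb{P}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\begin{document}

\title{A short proof of the rainbow version of Lehel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Liu, Martins, Mendon\c{c}a, Moreira, dos Santos and Yan recently proved a rainbow counterpart of Lehel's conjecture: if $n$ is large, then the vertices of any properly edge-coloured $K_n$ can be split into two rainbow cycles. Their proof combines an absorber with a theorem of Balogh and Molla on almost spanning rainbow cycles.

We give a short, self-contained proof that needs neither ingredient. We divide the paths of a rainbow path forest into two groups at random, and close each group into a cycle greedily.
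\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Lehel from 1979 (see~\cite{Ay79}) asserts that, whenever the edges of $K_n$ are coloured red and blue, its vertices can be split into a red cycle and a blue cycle, degenerate cycles being allowed. It was confirmed for large $n$ by \L uczak, R\"odl and Szemer\'edi~\cite{LRS98} and by Allen~\cite{Al08}, and for all $n$ by Bessy and Thomass\'e~\cite{BeTh10}.

An edge-colouring is \emph{proper} if every colour class is a matching, and a subgraph is \emph{rainbow} if no colour appears on it twice. Ara\'ujo, Liu, Martins, Mendon\c{c}a, Moreira, dos Santos and Yan~\cite{Ar26} proved the following rainbow version of Lehel's conjecture. Our purpose is to give a simpler proof.

\begin{theorem}[\cite{Ar26}]\label{thm:main}
If $n$ is sufficiently large, then every properly edge-coloured $K_n$ contains two vertex-disjoint rainbow cycles that together cover $V(K_n)$.
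\end{theorem}

One cycle is not enough, since for even $n$ a proper colouring may have only $n-1$ colours. Even an almost spanning rainbow cycle was found only in 2017, when Alon, Pokrovskiy and Sudakov~\cite{APS17} obtained one of length $n-O(n^{3/4})$. Balogh and Molla~\cite{BM19} reduced the error term to $O(\sqrt n\log n)$, and Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{Bo26} reduced it to a constant. The proof in~\cite{Ar26} takes its first cycle from~\cite{BM19} and builds an absorber to obtain the second. The results of~\cite{APS17,BM19} rest in turn on a version of Andersen's lemma on rainbow path forests~\cite{A89}, an expansion theorem for random sets of colours, and a rotation argument. Theorem~\ref{thm:main} can also be deduced by applying a theorem of Montgomery, Pokrovskiy and Sudakov~\cite{MPS19} on rainbow Hamilton cycles to both parts of a random bipartition, but that theorem has a long proof based on the semi-random method. Of all these tools we keep only Andersen's lemma, which we prove in full. The only result we quote is McDiarmid's inequality.

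Our strategy is as follows. We set aside a small set $R$ of vertices, and cover the other vertices by a rainbow forest of $O(\sqrt n)$ paths, each with at most $\sqrt n$ edges. Tossing a coin for each path divides it into two forests $F_1$ and $F_2$. Any given colour is then missing from $F_i$ with probability at least $1/2$. This leaves enough room to join the paths of each $F_i$ into a rainbow cycle through vertices of $R$, and to insert the rest of $R$ one vertex at a time.

Joining paths through a reserved set of vertices is a standard device~\cite{RRS06}, and it is applied to coloured path forests in~\cite{BFMPY25,CHLWY26}. The use of a random set of spare colours goes back to~\cite{APS17}. What appears to be new here is that the random choice is made after the forest has been found, and is applied to its paths. Each cycle may then use the colours of the other, so no colours have to be reserved in advance.

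We construct the two forests in Section~\ref{sec:forests} and turn them into cycles in Section~\ref{sec:cycles}. In Section~\ref{sec:remarks} we explain how to prescribe the lengths of the cycles.

\section{Building the forests}\label{sec:forests}

Throughout, $\varphi$ is a proper edge-colouring of $K_n$, and $\varphi(F)$ denotes the set of colours on a subgraph $F$. A \emph{path forest} is a graph whose components are paths, where a single vertex counts as a path. In Section~\ref{sec:andersen} we find a rainbow path forest with few paths, and in Section~\ref{sec:split} we split it in two.

\subsection{A spanning path forest}\label{sec:andersen}

The next lemma is due to Andersen. The proof below is a rearrangement of his exchange argument, in the form given in~\cite[Lemma~3.1]{APS17}.

\begin{lemma}[\cite{A89}]\label{lem:forest}
Every properly edge-coloured $K_n$ has a spanning rainbow path forest with at most $\sqrt{2n}$ paths.
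\end{lemma}

\begin{proof}
Let $F$ be a spanning rainbow path forest with as few paths as possible. Direct its paths, and let $s_1,\dots,s_k$ be their first vertices. For every other vertex $y$, let $e_y$ be the edge of $F$ entering $y$. Put $X_1=\{s_1\}$ and, for $2\leq i\leq k$,
\[
X_i=\{s_1,\dots,s_i\}\cup\{y:\ \varphi(e_y)=\varphi(s_ix)\text{ for some }x\in X_{i-1}\}.
\]
Note that $s_i\notin X_{i-1}$, and that the colours $\varphi(s_ix)$ with $x\in X_{i-1}$ are distinct. If, for every $i$, all of them appear on $F$, then $|X_i|=i+|X_{i-1}|$. Hence $n\geq|X_k|\geq k^2/2$, and we are done.

Suppose instead that $\varphi(s_ix)\notin\varphi(F)$ for some $i$ and some $x\in X_{i-1}$. Tracing $x$ back through the sets $X_{i-1},X_{i-2},\dots$ until we reach a first vertex, we find indices $i_1>\dots>i_m>j$, vertices $x_1,\dots,x_{m-1}\notin\{s_1,\dots,s_k\}$ and $x_m=s_j$ such that
\[
\varphi(s_{i_1}x_1)\notin\varphi(F)
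\qquad\text{and}\qquad
\varphi(s_{i_{t+1}}x_{t+1})=\varphi(e_{x_t})\quad\text{for }1\leq t<m.
\]
Among all sequences with these properties, choose one with $m$ minimal. Then the $x_t$ are distinct, for if $x_a=x_b$ with $a<b$, we could omit the terms with $a<t\leq b$.

Now delete $e_{x_1},\dots,e_{x_{m-1}}$ from $F$. This leaves $k+m-1$ paths, and the $m$ edges $s_{i_t}x_t$ form a matching on the set of their first vertices. Adding this matching therefore gives a spanning path forest with $k-1$ paths. It is rainbow, because the added edges carry the $m-1$ deleted colours and one colour outside $\varphi(F)$. This contradicts the choice of $F$.
\end{proof}

\subsection{Random splitting}\label{sec:split}

We use McDiarmid's inequality~\cite{McD89} in the following form. If $Y$ is a function of $m$ independent random variables, and changing any one of them changes $Y$ by at most $c$, then for every $t>0$,
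\begin{equation}\label{eq:mcd}
\Prob\big(|Y-\E[Y]|\geq t\big)\leq 2\exp\left(-\frac{2t^2}{mc^2}\right).
\end{equation}
Given a subgraph $F$, we call a path $xwy$ in $K_n$ \emph{$F$-free} if $\varphi(wx),\varphi(wy)\notin\varphi(F)$.

\begin{lemma}\label{lem:split}
For sufficiently large $n$, there is a partition $V(K_n)=V(F_1)\cup V(F_2)\cup R$, where $0<|R|\leq n/100$ and $F_1,F_2$ are rainbow path forests with at most $7\sqrt n$ paths in total, such that the following hold for $i=1,2$.
\begin{enumerate}[(i)]
\item For all distinct $x,y\notin R$, there are at least $n/1000$ vertices $w\in R$ for which $xwy$ is $F_i$-free.
\item For every $w\in R$, there are at least $n/20$ edges $xy$ of $F_i$ for which $xwy$ is $F_i$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any set $R_0$ of $\lfloor n/100\rfloor$ vertices. Apply Lemma~\ref{lem:forest} to $K_n-R_0$, and delete every $\lceil\sqrt n\,\rceil$-th edge along each path. The resulting forest has at most $3\sqrt n$ paths, each with at most $\sqrt n$ edges. In particular, it has at least $0.98n$ edges.

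Say that an edge $xy$ of this forest \emph{blocks} $w\in R_0$ if $\varphi(wx)$ or $\varphi(wy)$ appears on the path containing $xy$. As $\varphi$ is proper, each edge blocks at most $2\sqrt n$ vertices. So at most $4\sqrt n$ vertices of $R_0$ are blocked by more than $n/2$ edges. Add these vertices to the forest as one-vertex paths, call the result $F$, and let $R$ be the rest of $R_0$. Then $F$ has at most $7\sqrt n$ paths, $|R|=n/100-o(n)$, and for every $w\in R$ at least $0.48n$ edges of $F$ do not block $w$.

Put each path of $F$ into $F_1$ or $F_2$, independently and with equal probabilities. Fix $i$, and let $Y_{x,y}$ and $Z_w$ be the numbers counted in (i) and (ii), respectively. Since $F$ is rainbow, at most two of its paths carry one of the colours $\varphi(wx),\varphi(wy)$. The path $xwy$ is $F_i$-free if none of these goes to $F_i$, which has probability at least $1/4$. If moreover $xy$ is an edge of $F$ that does not block $w$, then the path containing $xy$ is not one of them, so it goes to $F_i$ independently with probability $1/2$. Therefore
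\[
\E[Y_{x,y}]\geq\frac{|R|}{4}\geq\frac{n}{500}
\qquad\text{and}\qquad
\E[Z_w]\geq\frac{0.48n}{8}=0.06n.
\]

Moving one path to the other forest changes $E(F_i)$ by at most $\sqrt n$ edges and $\varphi(F_i)$ by at most $\sqrt n$ colours. Since $\varphi$ is proper and $F$ has maximum degree at most two, a given colour appears on $xwy$ for at most two vertices $w$ when $x,y$ are fixed, and for at most two edges $xy$ of $F$ when $w$ is fixed. Hence the move changes each of $Y_{x,y}$ and $Z_w$ by at most $3\sqrt n$. By~\eqref{eq:mcd} with $m\leq7\sqrt n$ and $c=3\sqrt n$, each of these variables is within $n/1000$ of its mean with probability $1-e^{-\Omega(\sqrt n)}$. A union bound over both values of $i$ and the $O(n^2)$ variables shows that (i) and (ii) hold with high probability.
\end{proof}

\section{Closing the two cycles}\label{sec:cycles}

To \emph{insert} a vertex $w$ into an edge $xy$ of a cycle is to replace $xy$ by the path $xwy$. This operation is all we need to finish the proof.

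\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F_1$, $F_2$ and $R$ from Lemma~\ref{lem:split}. By (ii), each $F_i$ has at least three vertices, so we can join its paths end to end into a cycle $C_i$ on $V(F_i)$. Call the joining edges \emph{links}. There are at most $7\sqrt n$ links in total.

We insert the vertices of $R$ one at a time. Call a colour \emph{spent} if it appears on an edge created by an earlier insertion, so that after $j$ insertions at most $2j$ colours are spent. We insert $w$ into an edge $xy$ of $C_i$ only if $xwy$ is $F_i$-free and has no spent colour.

First we insert a vertex into every link. Let $xy$ be a link of $C_i$, and suppose that $j<7\sqrt n$ insertions have been made. Among the vertices $w$ given by (i), at most $j$ have already been inserted, and each spent colour rules out at most two. Since $5j<n/1000$, a suitable vertex remains.

Then we insert the remaining vertices of $R$ into $C_1$. Let $w$ be such a vertex, and suppose that $j<|R|$ insertions have been made in total. Among the edges $xy$ of $F_1$ given by (ii), at most $j$ have already been replaced. Each spent colour appears on at most one edge at $w$, and so rules out at most two of them. Since $5j<5|R|\leq n/20$, a suitable edge remains.

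The two cycles now partition $V(K_n)$. No link survives, so every edge of $C_i$ either lies in the rainbow forest $F_i$ or was created by an insertion. The created edges of $C_i$ have colours outside $\varphi(F_i)$. These colours are distinct, because we avoided spent colours and the two edges of a single insertion share a vertex. Hence $C_1$ and $C_2$ are rainbow.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

With a biased coin, the same proof gives cycles of prescribed lengths. Fix $0<\varepsilon\leq1/2$, let $n$ be large, and let $n_1,n_2\geq\varepsilon n$ be integers with $n_1+n_2=n$. In the proof of Lemma~\ref{lem:split}, take $|R_0|=\lfloor\delta n\rfloor$ with $\delta=\varepsilon^3/20$, and send each path to $F_i$ with probability $n_i/n$. Then $\E[Y_{x,y}]\geq\varepsilon^2|R|$ and $\E[Z_w]\geq0.48\varepsilon^3n$. By~\eqref{eq:mcd}, with high probability (i) and (ii) hold with the bounds $\varepsilon^2\delta n/2$ and $5\delta n$, which suffice for Section~\ref{sec:cycles}, and also $|V(F_i)|=(1-\delta)n_i+o(n)$. So each $C_i$ has fewer than $n_i$ vertices once the links have been replaced. As (ii) holds for both forests, each remaining vertex may be inserted into either cycle, and we can make the lengths exactly $n_1$ and $n_2$.

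This statement can also be derived from~\cite{MPS19}. Letting $\varepsilon$ tend to zero, we obtain a short proof that there is a rainbow cycle of length $n-o(n)$, which is the asymptotic form of the theorem of Alon, Pokrovskiy and Sudakov~\cite{APS17}.

Like the proof in~\cite{Ar26}, ours needs $n$ to be large. We do not know whether Theorem~\ref{thm:main} holds for every $n$ when degenerate cycles are allowed.

\end{document}
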